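\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Br}{\mathfrak B}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HT}{\mathcal{HT}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal vectors and dual partially harmonic tensors]
{Maximal vectors and dual partially harmonic tensors:\\ a short proof of Hu's theorems}
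\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a symplectic space of dimension $2m$, and let $\Br_n^{(f)}$ be the
ideal generated by $e_1e_3\cdots e_{2f-1}$ in the Brauer algebra
$\Br_n=\Br_n(-2m)$. Theorems of J.~Hu say that $V^{\otimes n}\Br_n^{(f)}$ and
$V^{\otimes n}/V^{\otimes n}\Br_n^{(f)}$ have good filtrations and commute with
base change, and that $\Br_n/\Br_n^{(f)}$ supplies all $Sp(V)$-endomorphisms of
the quotient. We give a short proof of these theorems, and of Hu's bimodule
filtration of $V^{\otimes n}$, in every characteristic. It rests on an
elementary induction which finds all maximal vectors of $V^{\otimes n}$ by
looking at the last tensor factor. Quantum groups, canonical bases and the
tensor product theorem for good filtrations are not used, and the surjectivity
of $\Br_n^{\rm op}\to\End_{Sp(V)}(V^{\otimes n})$ comes out as a consequence.
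We also show that two corollaries stated by Hu for partially harmonic tensors
fail in positive characteristic, and we prove a corrected version.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m,n$, and let $V$ be a symplectic space of dimension $2m$
over a field $K$. Unless we say otherwise, $K$ is algebraically closed, of any
characteristic. Put $G=Sp(V)$. The Brauer algebra $\Br_n=\Br_n(-2m)$, with
generators $s_j,e_j$ $(1\le j<n)$, acts on the right of $V^{\otimes n}$ by
$G$-endomorphisms. One half of Brauer--Schur--Weyl duality reads as follows.

\begin{theorem}[\cite{Br,DP,DDH}]\label{classical}
The natural map $\Br_n^{\rm op}\to\End_G(V^{\otimes n})$ is surjective.
\end{theorem}

For $1\le f\le[n/2]$, write $\Br_n^{(f)}=\Br_ne_1e_3\cdots e_{2f-1}\Br_n$. Put
$\Br_n^{(0)}=\Br_n$ and $\Br_n^{([n/2]+1)}=0$. These ideals give subbimodules
\[
M_f=V^{\otimes n}\Br_n^{(f)},\qquad
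A_f=\{v\in V^{\otimes n}\mid v\Br_n^{(f)}=0\},\qquad
\HT_f^{\otimes n}=M_f\cap A_{f+1}.
\]
The elements of $\HT_f^{\otimes n}$ are the \emph{partially harmonic tensors of
valence $f$}. Those of valence $0$ are the traceless tensors. De Concini and
Strickland \cite{DS} showed that $\dim\HT_0^{\otimes n}$ does not depend on $K$,
and that all $G$-endomorphisms of $\HT_0^{\otimes n}$ come from $K\Sy_n$.
Maliakas \cite{Ma} found a good filtration of its dual when $m\ge n$.
Hu \cite{Hu} treated $M_f$ and $V^{\otimes n}/M_f$ for all $f,m,n$. More
recently, Wang and Xiao \cite{WX} studied the quantized case by means of framed
tangles and canonical bases. For the other half of the duality on
$V^{\otimes n}/M_f$ in large characteristic, see \cite{HX}.

Our aim is a short proof of the four main theorems of \cite{Hu}. Let $\Lambda$
be the set of partitions with at most $m$ parts. For $\lam\in\Lambda$, let
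$\nabla(\lam)$ be the co-Weyl module of $G$, and let $d_n(\lam)$ be the number of
sequences $\varnothing=\lam^{0},\lam^{1},\dots,\lam^{n}=\lam$ in $\Lambda$ in
which each step adds or removes one box. When $|\lam|=n-2g$ with $g\ge0$, there
is an explicit maximal vector $z_{g,\lam}\in V^{\otimes n}$ of weight $\lam$
(Definition \ref{zdef}). The objects $V$, $\Br_n$ and $z_{g,\lam}$ are defined
over $\ZZ$, and we write $V_R$, $\Br_n^R$ for their versions over a commutative
ring $R$.

\begin{theorem}[{\cite[Theorems 1.5 and 1.9(1)]{Hu}}]\label{filtration}
The $G$-$\Br_n$-bimodule $V^{\otimes n}$ has a filtration with one factor
\[
\nabla(\lam)\otimes z_{g,\lam}\Br_n
\]
for each $0\le g\le[n/2]$ and each $\lam\in\Lambda$ of size $n-2g$, and
$\dim z_{g,\lam}\Br_n=d_n(\lam)$. Every $M_f$ is a term of this filtration, and
its factors are those with $g\ge f$. In particular $M_f$, $V^{\otimes n}/M_f$
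and $M_f/M_{f+1}$ have good filtrations, and their characters do not depend
on~$K$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.4 and 1.9(2)]{Hu}}]\label{basechange}
Let $N_R$ stand either for $V_R^{\otimes n}\Br_n^{(f)}$ or for
$z_{g,\lam}\Br_n^R$. Then $V_\ZZ^{\otimes n}/N_\ZZ$ is a free $\ZZ$-module, and
for every commutative ring $R$ the natural maps
\[
N_\ZZ\otimes_\ZZ R\to N_R,\qquad
(V_\ZZ^{\otimes n}/N_\ZZ)\otimes_\ZZ R\to V_R^{\otimes n}/N_R
\]
are bijective.
\end{theorem}

\begin{corollary}\label{dual}
For $0\le f\le[n/2]$ there is an isomorphism of
$G$-$(\Br_n/\Br_n^{(f+1)})$-bimodules
\[
A_{f+1}/A_f\cong(M_f/M_{f+1})^*.
\]
Thus $A_{f+1}/A_f$ has a Weyl filtration, and its dimension does not depend on
$K$. If $f=0$ or $\operatorname{char}K=0$, then
$\HT_f^{\otimes n}\cong A_{f+1}/A_f$.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.8 and Proposition 5.3]{Hu}}]\label{endo}
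Let $K$ be any infinite field and $1\le f\le[n/2]$. The natural map
\[
\bigl(\Br_n/\Br_n^{(f)}\bigr)^{\rm op}\to\End_{KSp(V)}\bigl(V^{\otimes n}/M_f\bigr)
\]
is surjective. Its target has dimension
$\sum_{\lam\in\Lambda,\ |\lam|>n-2f}d_n(\lam)^2$, which does not depend on $K$.
\end{theorem}

Corollaries 1.6 and 1.7 of \cite{Hu} assert the conclusions of Corollary
\ref{dual} with $\HT_f^{\otimes n}$ in place of $A_{f+1}/A_f$, for all $f$ and
$K$. In that form they are false: Section \ref{examples} gives counterexamples
with $m=1$, $n=4$, $f=1$. What those corollaries say about $M_f/M_{f+1}$ alone
is true, and is contained in Theorem \ref{filtration}.

The main difficulty in \cite{Hu} is to show that $z_{g,\lam}$ generates, under
$\Br_n$, all maximal vectors of weight $\lam$. The argument there passes to the
quantum group, compares canonical bases of types $A$ and $C$, and identifies the
former with parabolic Kazhdan--Lusztig bases. It also uses Theorem
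\ref{classical} and the fact that tensor products of tilting modules are
tilting. We replace all of this by a direct induction on $n$, whose only
computation is the expansion of an alternating tensor along one argument. The
induction also counts the maximal vectors. The count yields the good filtration
of $V^{\otimes n}$, and the case $\lam=\varnothing$ yields Theorem
\ref{classical}. From representation theory we need only the textbook facts
in Lemma \ref{standard}.

Several ingredients are borrowed. The vectors $z_{g,\lam}$ are classical in
characteristic zero; see for example \cite{BLR}. The plan of identifying $M_f$
with a truncation of $V^{\otimes n}$, and then lifting endomorphisms by the
vanishing of $\Ext^1$, is Hu's. Lemma \ref{layer} and the dimension count after
it are standard in the theory of good filtrations; compare \cite{Fr,Gr}. Our
induction builds a triangular family along paths of dominant weights. This is
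the principle behind Libedinsky's light leaves and the light ladders of Elias
\cite{El}; see \cite{Bod} for type $C_2$. The same paths index the integral bases
of $\End_G(V^{\otimes n})$ constructed in \cite{BEG}.

Section \ref{prelim} fixes notation. In Section \ref{main} we deduce Theorems
\ref{filtration}, \ref{basechange} and Corollary \ref{dual} from the description
of maximal vectors, Lemma \ref{key}, which is proved in Section \ref{keyproof}.
Section \ref{endoproof} proves Theorems \ref{classical} and \ref{endo}. Section
\ref{examples} contains the counterexamples and is not used elsewhere.

\section{Preliminaries}\label{prelim}

Put $k'=2m+1-k$. Choose a basis $v_1,\dots,v_{2m}$ of $V$ with
$\langle v_i,v_{i'}\rangle=1=-\langle v_{i'},v_i\rangle$ for $i\le m$, all other
pairings being zero. Set $v_k^*=v_{k'}$ for $k\le m$ and $v_k^*=-v_{k'}$ for
$k>m$. Then $\langle v_j,v_k^*\rangle=\delta_{jk}$, and the tensor
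\[
\alpha=\sum_{k=1}^{2m}v_k\otimes v_k^*
\]
is antisymmetric and $G$-invariant. The generators $s_j$ and $e_j$ act in places
$j,j+1$ of $V^{\otimes n}$ by
\[
(x\otimes y)s_j=-y\otimes x,\qquad (x\otimes y)e_j=-\langle x,y\rangle\alpha .
\]
The image of $e_1e_3\cdots e_{2f-1}$ is
$\alpha^{\otimes f}\otimes V^{\otimes(n-2f)}$. Hence
\begin{equation}\label{Mf}
M_f=\bigl(\alpha^{\otimes f}\otimes V^{\otimes(n-2f)}\bigr)\Br_n .
\end{equation}
The product form on $V^{\otimes n}$ is nondegenerate and $G$-invariant. It
satisfies $\langle xb,y\rangle=\langle x,yb^*\rangle$, where $*$ is the
anti-involution of $\Br_n$ fixing the generators. Duals of right
$\Br_n$-modules are made into right modules by means of $*$.

For $x_1,\dots,x_k\in V$, write
\[
x_1\wedge\dots\wedge x_k=\sum_{\sigma\in\Sy_k}\sgn(\sigma)\,
x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(k)}\in V^{\otimes k}.
\]
This is multilinear, and it vanishes when two arguments coincide, also in
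characteristic $2$. Put $c_k=v_1\wedge\dots\wedge v_k$ for $1\le k\le m$, and
$c_0=1$.

\begin{definition}\label{zdef}
If $\lam\in\Lambda$ has columns of lengths $k_1\ge\dots\ge k_t$ and $g\ge0$, set
\[
z_{g,\lam}=\alpha^{\otimes g}\otimes c_{k_1}\otimes\dots\otimes c_{k_t}
\in V^{\otimes(2g+|\lam|)}.
\]
\end{definition}

Up to sign, this is the vector of \cite[Definition 3.9]{Hu}.

Let $T$, $U$ and $U^-$ be the subgroups of diagonal, upper unitriangular and
lower unitriangular matrices in $G$, and let $B^-=TU^-$. Weights are elements of
$\ZZ^m$, with $\wt v_i=\eps_i=-\wt v_{i'}$ for $i\le m$. The set of dominant
weights is $\Lambda$. Order $\ZZ^m$ first by the sum of the coordinates and then
lexicographically. This total order $\prec$ is compatible with addition, and the
positive roots $\eps_i\pm\eps_j$ $(i<j)$ and $2\eps_i$ are all $\succ0$.

All $G$-modules are rational and finite dimensional. For a $G$-module $M$, let
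$M_\lam^U$ be the space of $U$-fixed vectors of weight $\lam$; these are the
\emph{maximal vectors}. Each $c_k$ is maximal of weight $\eps_1+\dots+\eps_k$, so
$z_{g,\lam}$ is a nonzero maximal vector of weight $\lam$. For $\lam\in\Lambda$,
regarded as a character of $B^-$, put
\[
\nabla(\lam)=\{\xi\in K[G]\mid \xi(hb)=\lam(b)^{-1}\xi(h)
\text{ for } h\in G,\ b\in B^-\},
\]
with $G$ acting by left translation. The Weyl module is
$\Delta(\lam)=\nabla(\lam)^*$, since the longest element of the Weyl group is
$-1$. A \emph{good filtration} has factors $\nabla(\lam)$, and a \emph{Weyl
filtration} has factors $\Delta(\lam)$.

\begin{lemma}[{\cite[II.1.19, 2.2, 2.6, 2.13, 4.13, 5.6, 5.11]{Ja}}]\label{standard}
\leavevmode
\begin{enumerate}
\item If $x$ has weight $\lam$ and $u\in U$ (resp.\ $u\in U^-$), then $ux-x$ is a
sum of vectors of weights $\succ\lam$ (resp.\ $\prec\lam$).
\item The weight $\lam$ of a nonzero maximal vector is dominant, and all weights
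of the submodule it generates are $\preceq\lam$. The module $\Delta(\lam)$ is
generated by a maximal vector of weight $\lam$.
\item The character of $\nabla(\lam)$ is given by Weyl's formula. In
characteristic zero every module is semisimple, and the $\nabla(\lam)$ are the
simple modules.
\item $\Ext_G^i(\Delta(\lam),\nabla(\mu))$ is $K$ if $i=0$ and $\lam=\mu$, and is
zero otherwise.
\end{enumerate}
\end{lemma}

\section{Proof of Theorems \ref{filtration}, \ref{basechange} and Corollary
\ref{dual}}\label{main}

The results of this section rest on the following lemma, whose proof is postponed
to Section \ref{keyproof}. A \emph{rearrangement} of a tensor is its image under
a permutation of the places. Write $Z_n(\lam)=(V^{\otimes n})^U_\lam$.

\begin{lemma}[{cf.\ \cite[Lemma 3.10]{Hu}}]\label{key}
Let $n\ge0$ and $\lam\in\Lambda$. If $n-|\lam|=2g$ for an integer $g\ge0$, then
$Z_n(\lam)$ is spanned by the rearrangements of $z_{g,\lam}$. Otherwise it is
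zero. In both cases $\dim Z_n(\lam)=d_n(\lam)$.
\end{lemma}

In the first case $Z_n(\lam)=z_{g,\lam}\Br_n$, because $\Br_n$ preserves
$Z_n(\lam)$ and realizes every permutation of the places.

For a $G$-module $M$ and $\lam\in\Lambda$, let $F_{\preceq\lam}M$ (resp.\
$F_{\prec\lam}M$) be the largest submodule all of whose weights are $\preceq\lam$
(resp.\ $\prec\lam$). By Lemma \ref{standard}(1),(2), the greatest weight of a
nonzero module is dominant. So $F_{\prec\lam}M=F_{\preceq\mu}M$, where $\mu$ is
the predecessor of $\lam$ in $\Lambda$, and $F_{\prec\varnothing}M=0$. We thus
have a finite filtration of $M$, respected by all $G$-homomorphisms, with factors
\[
\gr_\lam M=F_{\preceq\lam}M/F_{\prec\lam}M .
\]

\begin{lemma}\label{layer}
There is an injective $G$-homomorphism
$\theta:\gr_\lam M\to\nabla(\lam)\otimes M^U_\lam$, natural in $M$. Here $G$ acts
trivially on the second factor.
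\end{lemma}

\begin{proof}
Put $N=F_{\preceq\lam}M$. By Lemma \ref{standard}(1),(2), its $\lam$-weight space
is $M^U_\lam$. Let $p:N\to M^U_\lam$ be the projection along the other weight
spaces. As $N$ has no weight $\succ\lam$, Lemma \ref{standard}(1) gives
$p(bx)=\lam(b)p(x)$ for $b\in B^-$. Therefore
\[
x\longmapsto\bigl(h\mapsto p(h^{-1}x)\bigr)
\]
is a $G$-homomorphism $N\to\nabla(\lam)\otimes M^U_\lam$, and it is natural in
$M$. Its kernel is the largest submodule contained in $\Ker p$, which is
$F_{\prec\lam}M$.
\end{proof}

\begin{proposition}\label{iso}
For all $n\ge0$ and $\lam\in\Lambda$, the map
$\theta:\gr_\lam V^{\otimes n}\to\nabla(\lam)\otimes Z_n(\lam)$ is bijective.
\end{proposition}

\begin{proof}
Lemmas \ref{key} and \ref{layer} give
\[
(2m)^n=\sum_{\lam\in\Lambda}\dim\gr_\lam V^{\otimes n}
\le\sum_{\lam\in\Lambda}d_n(\lam)\dim\nabla(\lam).
\]
By Lemma \ref{standard}(3) the right side does not depend on $K$. Over
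$\mathbb C$, the number $d_n(\lam)=\dim Z_n(\lam)$ is the multiplicity of the
simple module $\nabla(\lam)$ in $V^{\otimes n}$, so the right side is $(2m)^n$.
Hence each of the injections $\theta$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtration}]
By naturality, the $F_{\preceq\lam}V^{\otimes n}$ are subbimodules and $\theta$ is
$\Br_n$-linear. By Lemma \ref{key} and Proposition \ref{iso}, the nonzero factors
of this filtration are the ones stated.

Let $r=n-2f\ge0$, and let $\omega=r\eps_1$, the last element of $\Lambda$ of size
at most $r$. It remains to prove that
\[
M_f=F_{\preceq\omega}V^{\otimes n}.
\]
By \eqref{Mf}, $M_f$ is the sum of the images of the $G$-homomorphisms
\[
\phi_b:V^{\otimes r}\to V^{\otimes n},\qquad
x\mapsto(\alpha^{\otimes f}\otimes x)b\qquad(b\in\Br_n).
\]
All weights of $V^{\otimes r}$ are $\preceq\omega$, so
$M_f\subseteq F_{\preceq\omega}V^{\otimes n}$.

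Conversely, let $\lam\preceq\omega$ be dominant with
$\gr_\lam V^{\otimes n}\ne0$. Then $|\lam|=n-2g$ with $g\ge f$. Proposition
\ref{iso}, applied to both $r$ and $n$, identifies $\gr_\lam\phi_b$ with
\[
1\otimes\phi_b:\nabla(\lam)\otimes Z_r(\lam)\to\nabla(\lam)\otimes Z_n(\lam).
\]
Since $\phi_b(z_{g-f,\lam})=z_{g,\lam}b$ and $Z_n(\lam)=z_{g,\lam}\Br_n$, the
images of these maps span the target. Thus
$F_{\preceq\lam}V^{\otimes n}\subseteq M_f+F_{\prec\lam}V^{\otimes n}$. This
inclusion is trivial when $\gr_\lam V^{\otimes n}=0$. Induction on $\lam$ now
gives $F_{\preceq\omega}V^{\otimes n}\subseteq M_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basechange}]
In both cases $N_R$ is the image of $N_\ZZ\otimes R$ in $V_R^{\otimes n}$. So
$\dim N_K$ is the number of invariant factors of the inclusion
$N_\ZZ\subseteq V_\ZZ^{\otimes n}$ that are nonzero in $K$. By Theorem
\ref{filtration}, this number is the same in every characteristic. Hence all the
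invariant factors equal $1$, and $N_\ZZ$ is a direct summand of
$V_\ZZ^{\otimes n}$. This implies every assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
The ideal $\Br_n^{(f)}$ is stable under $*$, so $A_f=M_f^\perp$. The form
therefore induces a perfect pairing between $A_{f+1}/A_f$ and $M_f/M_{f+1}$,
compatible with both actions. Both spaces are killed by $\Br_n^{(f+1)}$.
Dualizing Theorem \ref{filtration} gives the Weyl filtration and the statement
on dimensions.

For $f=0$ we have $A_0=0$ and $\HT_0^{\otimes n}=A_1$. In characteristic zero,
$M_f$ and $A_f\cong(V^{\otimes n}/M_f)^*$ have no simple constituent in common,
by Theorem \ref{filtration}. Hence $V^{\otimes n}=M_f\oplus A_f$, and so
$A_{f+1}=\HT_f^{\otimes n}\oplus A_f$.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{keyproof}

We argue by induction on $n$, the case $n=0$ being clear. Let $n\ge1$, fix
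$\lam\in\Lambda$, and put $Z=Z_n(\lam)$. Let $P\subseteq Z$ be the span of the
rearrangements of $z_{g,\lam}$ if $n-|\lam|=2g$ for an integer $g\ge0$, and let
$P=0$ otherwise.

Write each $x\in V^{\otimes n}$ as $\sum_kx_k\otimes v_k$ with
$x_k\in V^{\otimes(n-1)}$, and set
\[
Z^j=\{x\in Z\mid x_k=0\text{ for all }k>j\}.
\]
Thus $0=Z^0\subseteq Z^1\subseteq\dots\subseteq Z^{2m}=Z$. Let $x\in Z^j$ and
$u\in U$. Since $u$ is upper unitriangular, $(ux)_j=ux_j$. Hence $x_j$ is
$U$-fixed, and we obtain a linear map
\[
\ell_j:Z^j\to Z_{n-1}(\lam-\wt v_j),\qquad x\mapsto x_j,
\]
with kernel $Z^{j-1}$.

\smallskip
\noindent\emph{Claim. For $1\le j\le 2m$, the restriction of $\ell_j$ to
$P\cap Z^j$ is surjective.}
\smallskip

Put $\mu=\lam-\wt v_j$. We may assume $Z_{n-1}(\mu)\neq0$. Then $\mu\in\Lambda$
by Lemma \ref{standard}(2). By induction, $n-1-|\mu|=2h$ for an integer $h\ge0$,
and $Z_{n-1}(\mu)$ is spanned by the rearrangements of $z_{h,\mu}$. Permutations
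of the first $n-1$ places preserve $P\cap Z^j$ and commute with $\ell_j$. So it
is enough to find one $x\in P\cap Z^j$ such that $x_j$ is a rearrangement of
$z_{h,\mu}$.

We have $j=i$ or $j=i'$ for some $i\le m$, and the diagrams of $\lam$ and $\mu$
differ by one box in row $i$. The column of this box has length $i$ in the larger
diagram and length $i-1$ in the smaller one. Let $y$ be the tensor product of
$\alpha^{\otimes h}$ and the tensors $c_k$ belonging to all the other columns.

\smallskip
\emph{Case 1: $j=i$, so $\lam=\mu+\eps_i$.} Take
\[
x=y\otimes c_i ,
\]
a rearrangement of $z_{h,\lam}$. Every term of $c_i$ ends in one of
$v_1,\dots,v_i$, and the terms ending in $v_i$ add up to $c_{i-1}\otimes v_i$.
Hence $x\in P\cap Z^i$, and $x_i=y\otimes c_{i-1}$ is a rearrangement of
$z_{h,\mu}$.

\smallskip
\emph{Case 2: $j=i'$, so $\lam=\mu-\eps_i$.} Take
\[
x=y\otimes\sum_{k=1}^{2m}(v_1\wedge\dots\wedge v_{i-1}\wedge v_k)\otimes v_k^* .
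\]
For $w\in V$, sorting the terms by the place occupied by $w$ gives
\[
v_1\wedge\dots\wedge v_{i-1}\wedge w=\sum_{a=1}^i(-1)^{i-a}\tau_a(c_{i-1}\otimes w),
\]
where $\tau_a$ moves the last factor to place $a$ and keeps the others in order.
So $x$ is a signed sum of $i$ rearrangements of $y\otimes c_{i-1}\otimes\alpha$,
which is itself a rearrangement of $z_{h+1,\lam}$. Thus $x\in P$. In the sum
defining $x$, the terms with $k<i$ vanish, because an argument of the wedge is
repeated. The terms with $k>i$ end in $v_k^*=\pm v_{k'}$, where $k'<i'$. The term
with $k=i$ is $y\otimes c_i\otimes v_{i'}$. Hence $x\in P\cap Z^{i'}$, and
$x_{i'}=y\otimes c_i$ is a rearrangement of $z_{h,\mu}$. The claim is proved.

\smallskip
By the claim, $Z^j=(P\cap Z^j)+Z^{j-1}$ for every $j$, so $Z=P$. The claim also
gives $Z^j/Z^{j-1}\cong Z_{n-1}(\lam-\wt v_j)$. Therefore
\[
\dim Z=\sum_\mu d_{n-1}(\mu)=d_n(\lam),
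\]
where $\mu$ runs over the elements of $\Lambda$ that differ from $\lam$ by one
box. \qed

\section{Proof of Theorems \ref{classical} and \ref{endo}}\label{endoproof}

We first recover Theorem \ref{classical} from the case $\lam=\varnothing$ of
Lemma \ref{key}, by Brauer's translation of invariants into endomorphisms
\cite{Br}.

\begin{proof}[Proof of Theorem \ref{classical}]
Identify $V^{\otimes n}\otimes V^{\otimes n}$ with $\End_K(V^{\otimes n})$ by
letting $x\otimes y$ act as $w\mapsto\langle w,x\rangle y$. Then
$\End_G(V^{\otimes n})\subseteq Z_{2n}(\varnothing)$, and the latter is spanned by
the rearrangements of $\alpha^{\otimes n}$. Such a rearrangement is determined up
to sign by a pairing of the $2n$ places.

Permuting the first $n$ places and the last $n$ places separately composes the
endomorphism on either side with elements of $\pm\Sy_n\subseteq\Br_n$. So we may
assume that, for some $t\ge0$, the pairs are $\{2a-1,2a\}$ and
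$\{n+2a-1,n+2a\}$ for $1\le a\le t$, and $\{a,n+a\}$ for $2t<a\le n$. For
$v,w\in V$ we have
\[
\langle v\otimes w,\alpha\rangle=\langle v,w\rangle,\qquad
\sum_k\langle v,v_k\rangle v_k^*=-v .
\]
Hence this tensor acts as $\pm e_1e_3\cdots e_{2t-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endo}]
Put $Q=V^{\otimes n}/M_f$, and suppose first that $K$ is algebraically closed.
The module $V^{\otimes n}$ is self-dual. By Theorem \ref{filtration} it therefore
has a Weyl filtration in which $\Delta(\lam)$ occurs $d_n(\lam)$ times. Since
$M_f$ has a good filtration, Lemma \ref{standard}(4) gives
$\Ext^1_G(V^{\otimes n},M_f)=0$. So every $G$-homomorphism $V^{\otimes n}\to Q$
lifts to a $G$-endomorphism of $V^{\otimes n}$. By Theorem \ref{classical} it has
the form $x\mapsto xb+M_f$ with $b\in\Br_n$, and in particular it kills $M_f$.
Thus
\[
\End_G(Q)=\Hom_G(V^{\otimes n},Q),
\]
and $\Br_n/\Br_n^{(f)}$ maps onto this space. The module $Q$ has a good
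filtration consisting of $d_n(\lam)$ copies of $\nabla(\lam)$ for each
$\lam\in\Lambda$ with $|\lam|>n-2f$. The dimension formula now follows from Lemma
\ref{standard}(4).

For an arbitrary infinite field $K$, the group $Sp_{2m}(K)$ is Zariski dense in
$Sp_{2m}(\overline K)$ \cite[18.3]{Bor}. Hence
\[
\End_{KSp_{2m}(K)}(Q)\otimes_K\overline K
=\End_{\overline KSp_{2m}(\overline K)}(Q\otimes_K\overline K),
\]
and both assertions descend from $\overline K$ to $K$.
\end{proof}

\section{Partially harmonic tensors in positive characteristic}\label{examples}

We finish by showing that $\HT_f^{\otimes n}$ cannot in general replace
$A_{f+1}/A_f$ in Corollary \ref{dual}. Take $m=1$ and $n=4$, so that $G=SL_2$ and
weights are integers. Here $d_4(2)=3$ and $d_4(0)=2$. By Theorem
\ref{filtration}, $M_2$ is a trivial module of dimension $2$, and
$M_1/M_2\cong\nabla(2)^{\oplus3}$ has dimension $9$. Put
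$H=\HT_1^{\otimes4}=M_1\cap M_2^\perp$. In characteristic zero, $\dim H=9$.

\begin{proposition}
In characteristic $3$ we have $\dim H\ge10$. In characteristic $2$ the module $H$
has no Weyl filtration.
\end{proposition}

\begin{proof}
The pairing $M_1\times M_2\to K$ has left kernel $H$ and right kernel
$M_2\cap A_1$. Hence $\dim H=9+\dim(M_2\cap A_1)$. Abbreviate
$v_a\otimes v_b\otimes v_c\otimes v_d$ to $[abcd]$. The space $M_2$ contains
\[
w=(\alpha\otimes\alpha)(1-s_2)=[1122]+[1212]+[2121]+[2211]-2[1221]-2[2112].
\]
In characteristic $3$ all six coefficients equal $1$, so $ws_j=-w$ and $we_j=0$
for all $j$. Thus $0\ne w\in M_2\cap A_1$, which proves the first statement.

Now let the characteristic be $2$. The weight $2$ space of $M_1$ has dimension
$3$, and it lies in $H$ because $M_2$ has weight $0$. Let $N\subseteq H$ be the
submodule it generates. In $\nabla(2)=S^2V$, the highest weight vector generates
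the two-dimensional span of $v_1^2$ and $v_2^2$. So
$\dim N\le3\cdot2+\dim M_2=8$. On the other hand, $2$ is the greatest weight of
$H$, so a Weyl filtration $(H_a)$ of $H$ would have three factors
$H_a/H_{a-1}\cong\Delta(2)$. Each of them is generated in weight $2$, so
$N\cap H_a$ would map onto it. This would force $\dim N\ge9$.
\end{proof}

\begin{remark}
The route to Lemma \ref{key} in \cite{Hu} goes through the assertion
\cite[Lemma 4.6(2)]{Hu} that $V^{\otimes n}/(KG)z_{0,\lam}$ has a Weyl filtration.
We have not used this assertion, and it can fail. Let $\operatorname{char}K=2$,
$m\ge2$, $n=2$ and $z=z_{0,(1,1)}=v_1\otimes v_2+v_2\otimes v_1$. The greatest
weight of $Y=V^{\otimes2}/(KG)z$ is $2\eps_1$. If $Y$ had a Weyl filtration, the
submodule of $Y$ generated by the image of $v_1\otimes v_1$ would map onto
$\Delta(2\eps_1)$, and so would have $\eps_1+\eps_2$ as a weight. But
$(KG)(v_1\otimes v_1)$ consists of symmetric tensors, and every symmetric tensor
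of weight $\eps_1+\eps_2$ is a multiple of $z$.
\end{remark}

\end{document}
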